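\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightsquigarrow}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[A characterization of Steklov spectral stability]{Necessary and sufficient conditions for the spectral stability of the Steklov problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider bounded Lipschitz domains in $\R^N$ which converge in measure to a bounded Lipschitz domain, with no uniform control on their regularity. We prove that three properties are equivalent: convergence of the Steklov eigenvalues to those of the limit domain, norm convergence of the resolvent operators, and convergence of the perimeters together with an isocapacitary condition. If only the perimeters converge, we identify the first eigenvalue which is not stable. Weighted limits and diverging perimeters are also treated.

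For planar perturbations which create no new boundary components, we obtain a necessary and sufficient condition involving only lengths and areas. For boundaries given by graphs, in any dimension, the usual uniform Lipschitz bound can be replaced by the requirement that the slope exceed $t$ on a set of measure $o(t^{-2(N-1)})$. This rate is optimal.
\end{abstract}

\maketitle

\noindent{\bf Keywords:} Steklov eigenvalues, domain perturbation, resolvent convergence, capacity, Carleson condition.

\smallskip
\noindent{\bf 2020 Mathematics Subject Classification:} 35P15, 35J25, 35B20, 46E35.

\section{Introduction}

This paper is concerned with the dependence on the domain of the Steklov problem
\begin{equation}\label{eq:St}
\begin{cases}
\Delta u=0, & \text{in }\Omega,\\
u_\nu=\lambda u, & \text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^N$, $N\ge2$, is a bounded connected open set with Lipschitz boundary and outer normal $\nu$. If $\sigma$ denotes the surface measure, a weak solution is a function $u\in H^1(\Omega)$ with
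\[
\int_\Omega\nabla u\cdot\nabla v\,dx=\lambda\int_{\partial\Omega}uv\,d\sigma\qquad\text{for all }v\in H^1(\Omega).
\]
The eigenvalues, counted with multiplicity, form a divergent sequence $0=\lambda_0<\lambda_1\le\lambda_2\le\dots$. Given domains $\Omega_\eps$ which approach $\Omega$, with eigenvalues $\lambda_n^\eps$, we ask when $\lambda_n^\eps\to\lambda_n$ for all $n$, and when the eigenfunctions converge as well.

Several sufficient conditions are known. Bogosel \cite{Bo} obtained convergence of the eigenvalues for uniformly Lipschitz domains with converging perimeters. In such a class, Ferrero and Lamberti \cite[Theorem 3.1]{FL} proved compact convergence of the resolvents in the sense of Vainikko \cite{Va}. They also showed that oscillating boundaries may produce a weight in the limit problem or drive all eigenvalues to zero. For weighted limits see also \cite{BN,KL}. Bucur, Giacomini and Trebeschi \cite[Theorem 4.1]{BGT} went beyond uniformly Lipschitz families: they assume convergence in measure, convergence of the perimeters and a uniform bound for the trace operators $BV(\Omega_\eps)\to L^1(\partial\Omega_\eps)$. Girouard, Karpukhin and Lagac\'e \cite{GKL} gave a continuity theorem based on uniformly bounded extension operators and on convergence of measures in a dual Sobolev space.

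Our aim is to find conditions which are necessary as well as sufficient, assuming only that $\Omega_\eps\to\Omega$ in measure. The results are stated in Section \ref{s:main}, and we now describe them.

Theorem \ref{t:1} shows that the eigenvalues are stable if and only if the perimeters converge and small subsets of $\partial\Omega_\eps$ have area negligible with respect to their capacity. It also shows that convergence of the eigenvalues alone forces norm convergence of the resolvents, hence $H^1$ convergence of the eigenfunctions. The capacitary condition is equivalent to $\Lambda=\infty$, where $\Lambda$ is the lowest asymptotic Rayleigh quotient of functions living on sets of vanishing volume. Theorem \ref{t:2} is the analogous result for weighted limits, and it allows the perimeters to diverge. Theorem \ref{t:3} describes the case of converging perimeters and finite $\Lambda$: the eigenvalues up to level $\Lambda$ are stable, and the next one is not.

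The remaining results make the criterion explicit. Theorem \ref{t:4} deals with planar perturbations which create no new boundary components. There, stability is equivalent to convergence of the perimeters together with a square integrability condition of Carleson type on the ratio between arcs and inner chords. Theorem \ref{t:5} deals with the atlas classes of \cite{FL} in any dimension, and determines exactly which bounds on the distribution function of the slopes can replace the uniform Lipschitz bound. For example, convergence of the boundary graphs in $W^{1,q}$ guarantees stability if and only if $q\ge2(N-1)$. For $N\ge3$ the condition which is necessary and sufficient for an individual family remains the capacitary one. We do not discuss rates of convergence.

We use several ideas from earlier work. Treating zero extensions as $BV$ functions under convergence of the perimeters comes from \cite{BGT0,BGT}. The use of capacity and dyadic truncation in trace inequalities is due to Maz'ya \cite{Ma}; see \cite{HS} for isocapacitary estimates of Steklov eigenvalues on a fixed manifold. The number $\Lambda$ is modelled on Persson's formula \cite{Pe} and on concentration compactness \cite{Li}. The planar condition is inspired by the testing conditions of \cite{KS,ARS}. The trace estimate behind Theorem \ref{t:5} uses integration over horns as in \cite{BIN}, and its critical H\"older exponent $1/2$ corresponds to the quadratic peak of \cite{NT}.

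Section \ref{s:prel} contains the notation and two compactness tools. Theorems \ref{t:1} and \ref{t:2} are proved in Section \ref{s:p12}, and Theorems \ref{t:3}, \ref{t:4}, \ref{t:5} in Sections \ref{s:p3}, \ref{s:p4}, \ref{s:p5}.

\section{Preliminaries and notation}\label{s:prel}

\subsection{Classes of domains}
Throughout, $\Omega$ and $\Omega_\eps$ are bounded connected Lipschitz open sets such that
\begin{equation}\label{eq:H}
|\Omega_\eps\,\triangle\,\Omega|\to0\qquad\text{as }\eps\to0,
\end{equation}
where $|\cdot|$ is Lebesgue measure. Their surface measures $\sigma,\sigma_\eps$ are regarded as measures on $\R^N$, with total masses $P,P_\eps$. The parameter $\eps$ may range over a sequence, and subsequences are not relabelled. Constants $C$ do not depend on $\eps$.

Some of our results concern the classes $C^{0,1}(\mathcal A)$ of \cite[Definition 2.6]{FL}. An atlas $\mathcal A$ consists of a number $\rho>0$ and finitely many open cuboids $V_j$, divided into interior and boundary cuboids. A domain of the class is covered by the sets $(V_j)_\rho=\{x\in V_j:\operatorname{dist}(x,\partial V_j)>\rho\}$ and contains the interior cuboids. In suitably rotated coordinates a boundary cuboid is $W_j\times(a_j,a_j')$, and the domain meets it in
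\[
\{(x',x_N):x'\in W_j,\ a_j<x_N<g_j(x')\},
\]
where $g_j$ is Lipschitz and $a_j+\rho\le g_j\le a_j'-\rho$. No bound on the Lipschitz constants is included. We write $g_j$ and $g_{\eps,j}$ for the functions describing $\Omega$ and $\Omega_\eps$.

\subsection{The functional setting}
To allow diverging perimeters, we fix numbers $m_\eps>0$ and set $\mu_\eps=\sigma_\eps/m_\eps$. The basic case is $m_\eps=1$. On $H^1(\Omega_\eps)$ we put
\[
Q_\eps(u,v)=\int_{\Omega_\eps}\nabla u\cdot\nabla v\,dx,\qquad b_\eps(u,v)=\int uv\,d\mu_\eps,\qquad (u,v)_\eps=Q_\eps(u,v)+b_\eps(u,v).
\]
We write $Q_\eps(u)=Q_\eps(u,u)$, and similarly for other forms, and we endow $H^1(\Omega_\eps)$ with the norm $\|u\|_\eps=(u,u)_\eps^{1/2}$. As in \cite{FL}, the resolvent $S_\eps$ is defined by $(S_\eps u,v)_\eps=b_\eps(u,v)$. It is compact, self-adjoint and nonnegative, and its positive eigenvalues are $(1+m_\eps\lambda_n^\eps)^{-1}$.

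Following \cite{GKL}, we call a finite measure $\mu\ne0$ on $\partial\Omega$ \emph{admissible} if the restriction of smooth functions extends to a compact operator $H^1(\Omega)\to L^2(\mu)$. The measure $\sigma$ is admissible. An admissible measure has no atoms, because points have zero capacity. Using $\Omega$ and $\mu$, we define $Q$, $b$ and the resolvent $S_\mu$ as above, and we endow $H^1(\Omega)$ with the equivalent scalar product $(\cdot,\cdot)_0=Q+b$. The eigenvalues of $Q$ with respect to $b$ are $0=\lambda_0(\mu)<\lambda_1(\mu)\le\dots\to\infty$, and $\lambda_n(\sigma)=\lambda_n$.

We denote by $\langle v\rangle_\eps$ the mean of $v$ with respect to $\mu_\eps$, and we put $\Var_\eps(v)=b_\eps(v-\langle v\rangle_\eps)$. The symbols $\langle v\rangle$ and $\Var(v)$ refer to $\mu$. By the minimax principle, for $n\ge1$,
\begin{equation}\label{eq:mm}
\frac1{m_\eps\lambda_n^\eps}=\max_Z\ \min_{v\in Z\setminus\{0\}}\frac{\Var_\eps(v)}{Q_\eps(v)},
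\end{equation}
where $Z$ runs over the $n$-dimensional subspaces of $H^1(\Omega_\eps)/\R$.

If $m_\eps=1$, the Sobolev inequality in $BV(\R^N)$, applied to the zero extension of $v^2$, and H\"older's inequality give Maz'ya's estimate
\begin{equation}\label{eq:Ma}
\|v\|_{L^{2N/(N-1)}(\Omega_\eps)}+\|v\|_{H^1(\Omega_\eps)}\le C\|v\|_\eps .
\end{equation}
Here and below $\|\cdot\|_{H^1}$ is the standard norm. We shall use the truncations $T_Mv=\max\{-M,\min\{v,M\}\}$ and $v^{[k]}=\min\{(|v|-2^{k-1})_+,2^{k-1}\}$. Since $\sum_{k}v^{[k]}=|v|$ and the gradients of the $v^{[k]}$ live on disjoint sets,
\begin{equation}\label{eq:dy}
\sum_{k\in\mathbb Z}\|v^{[k]}\|_{H^1}^2\le\|v\|_{H^1}^2 .
\end{equation}

\subsection{The connecting system and convergence of operators}
Fix a bounded linear extension operator $E:H^1(\Omega)\to H^1(\R^N)$ and set $E_\eps u=(Eu)|_{\Omega_\eps}$. The family $\{E_\eps\}$ is a \emph{connecting system} if $\|E_\eps u\|_\eps\to\|u\|_0$ for all $u$. We include this property in both of the following definitions. Say that $u_\eps$ $E$-converges to $u$ if $\|u_\eps-E_\eps u\|_\eps\to0$.
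\begin{itemize}
\item $S_\eps\to S_\mu$ \emph{compactly} if $S_\eps w_\eps$ $E$-converges to $S_\mu w$ whenever $w_\eps$ $E$-converges to $w$, and if $S_\eps w_\eps$ has an $E$-convergent subsequence for every sequence with $\|w_\eps\|_\eps=1$, $\eps\to0$.
\item $S_\eps\to S_\mu$ \emph{in norm} if $\|S_\eps-E_\eps S_\mu E_\eps^*\|\to0$.
\end{itemize}
Norm convergence implies compact convergence. Indeed, $\|E_\eps\|$ is bounded as $\eps\to0$ by the uniform boundedness principle. In the first situation above $E_\eps^*w_\eps\rightharpoonup w$, and in the second this holds for some $w$ along a subsequence. Hence $S_\mu E_\eps^*w_\eps\to S_\mu w$ and $\|S_\eps w_\eps-E_\eps S_\mu w\|_\eps\to0$.

The following is Vainikko's theorem \cite{Va}, in the form given in \cite[Theorem 2.5]{FL}, applied to our operators.

\begin{theorem}\label{t:V}
If $S_\eps\to S_\mu$ compactly, then $m_\eps\lambda_n^\eps\to\lambda_n(\mu)$ for all $n$. Along a subsequence, orthonormal eigenfunctions for the $\lambda_n^\eps$ $E$-converge to orthonormal eigenfunctions for the $\lambda_n(\mu)$.
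\end{theorem}

For $m_\eps=1$, $E$-convergence implies $\|u_\eps-u\|_{H^1(\Omega\cap\Omega_\eps)}\to0$, by \eqref{eq:Ma}.

\subsection{Concentration and compactness}
Define
\[
\Lambda_\eps(\delta)=\inf\Big\{\frac{Q_\eps(v)}{b_\eps(v)}:v\in H^1(\Omega_\eps),\ b_\eps(v)>0,\ |\{v\ne0\}|\le\delta\Big\},\qquad
\Lambda=\lim_{\delta\to0}\liminf_{\eps\to0}\Lambda_\eps(\delta).
\]
The limit exists in $[0,\infty]$ by monotonicity. A sequence $v_\eps\in H^1(\Omega_\eps)$, $\eps\to0$, is \emph{concentrating} if $Q_\eps(v_\eps)$ is bounded and $|\{v_\eps\ne0\}|\to0$. If $\Lambda=\infty$, then $b_\eps(v_\eps)\to0$ for every concentrating sequence. If $\Lambda<\infty$, a diagonal argument gives a concentrating sequence with
\begin{equation}\label{eq:conc}
b_\eps(v_\eps)=1,\qquad Q_\eps(v_\eps)\to\Lambda .
\end{equation}

A tilde denotes extension by zero to $\R^N$. For $v_\eps\in H^1(\Omega_\eps)$ and $v\in H^1(\Omega)$, we write $v_\eps\wto v$ if $Q_\eps(v_\eps)$ is bounded and $\tilde v_\eps\to\tilde v$ in measure.

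\begin{lemma}\label{l:comp}
Assume that
\begin{equation}\label{eq:K}
\sigma_\eps(K)\to0\qquad\text{for every compact set }K\subset\Omega.
\end{equation}
\begin{itemize}
\item[(i)] If $v_\eps\wto v$, then $\widetilde{\nabla v_\eps}\rightharpoonup\widetilde{\nabla v}$ in $L^2(\R^N)$.
\item[(ii)] If $Q_\eps(v_\eps)$ is bounded and $c_\eps$ is a median of $v_\eps$ in $\Omega_\eps$, then along a subsequence $v_\eps-c_\eps\wto w$ for some $w\in H^1(\Omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
First let $|v_\eps|\le M$ and $Q_\eps(v_\eps)\le C$. The distributional gradient of $\tilde v_\eps$ is $\widetilde{\nabla v_\eps}\,dx-v_\eps\nu_\eps\sigma_\eps$. By \eqref{eq:K}, the last term tends to zero in total variation on compact subsets of $\Omega$. Compactness in $BV_{\rm loc}(\Omega)$ and \eqref{eq:H} give a subsequence with $\tilde v_\eps\to\tilde v$ in $L^1(\R^N)$, for some bounded $v$ on $\Omega$. Every weak $L^2$ limit of $\widetilde{\nabla v_\eps}$ is the distributional gradient of $v$ in $\Omega$, and it vanishes outside $\Omega$ by \eqref{eq:H}. Thus $v\in H^1(\Omega)$, and (i) holds for uniformly bounded sequences.

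To prove (i) in general, apply this to $T_Mv_\eps$. By Cauchy--Schwarz, the upper limit of $\|\nabla v_\eps-\nabla T_Mv_\eps\|_{L^1(\Omega_\eps)}$ is at most $C|\{|v|\ge M\}|^{1/2}$, which tends to zero as $M\to\infty$.

For (ii), extract a subsequence such that $T_M(v_\eps-c_\eps)\wto w_M$, with convergence almost everywhere, for every integer $M\ge1$. Then $w_M=T_Mw_{M+1}$, $Q(w_M)\le C$, and zero is a median of $w_M$ in $\Omega$. By Poincar\'e's inequality, $w_M$ is bounded in $H^1(\Omega)$. Hence $w_M=T_Mw$ for some $w\in H^1(\Omega)$, and (ii) follows.
\end{proof}

By the variational definition of the perimeter, for each $\eta>0$ there is a vector field with
\begin{equation}\label{eq:xi}
\xi\in C_c^\infty(\R^N;\R^N),\qquad|\xi|\le1,\qquad\int(1-\xi\cdot\nu)\,d\sigma\le\eta .
\end{equation}
Measures are said to converge \emph{narrowly} if they converge against bounded continuous functions.

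\begin{lemma}\label{l:trace}
Assume that $P_\eps\to P$. Then $\sigma_\eps\to\sigma$ narrowly, and in particular \eqref{eq:K} holds. If $w_\eps\wto w$ and $|w_\eps|\le M$, then $\int w_\eps\,d\sigma_\eps\to\int w\,d\sigma$.
\end{lemma}

\begin{proof}
Let $w_\eps$ be as stated, and suppose for the moment that $\widetilde{\nabla w_\eps}\rightharpoonup\widetilde{\nabla w}$. We have
\[
\Big|\int w_\eps\,d\sigma_\eps-\int_{\Omega_\eps}\operatorname{div}(w_\eps\xi)\,dx\Big|\le M\int(1-\xi\cdot\nu_\eps)\,d\sigma_\eps=M\Big(P_\eps-\int_{\Omega_\eps}\operatorname{div}\xi\,dx\Big)\le M\eta+o(1).
\]
The same bound holds for $w$ in $\Omega$, and the volume integrals converge. Hence $\int w_\eps\,d\sigma_\eps\to\int w\,d\sigma$. This applies to the restrictions of any function in $C_c^\infty(\R^N)$, which together with $P_\eps\to P$ gives narrow convergence. Now Lemma \ref{l:comp}(i) shows that the assumption on the gradients is automatic.
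\end{proof}

\section{Main results}\label{s:main}

For a Borel set $F\subset\partial\Omega_\eps$ let
\[
\capa_\eps(F)=\inf\{\|v\|^2_{H^1(\Omega_\eps)}:\ v\in H^1(\Omega_\eps),\ v\ge1\ \ \sigma_\eps\text{-a.e. on }F\}.
\]
Our first result characterizes spectral stability.

\begin{theorem}\label{t:1}
Let $\Omega,\Omega_\eps\subset\R^N$ be bounded Lipschitz domains satisfying \eqref{eq:H}, and let $m_\eps=1$. The following statements are equivalent:
\begin{itemize}
\item[(i)] $\lambda_n^\eps\to\lambda_n$ for every $n$;
\item[(ii)] $S_\eps\to S_\sigma$ compactly;
\item[(iii)] $S_\eps\to S_\sigma$ in norm;
\item[(iv)] $P_\eps\to P$ and $\Lambda=\infty$;
\item[(v)] $P_\eps\to P$ and
\begin{equation}\label{eq:cap}
\lim_{\delta\to0}\ \limsup_{\eps\to0}\ \sup_{0<\sigma_\eps(F)\le\delta}\frac{\sigma_\eps(F)}{\capa_\eps(F)}=0 .
\end{equation}
\end{itemize}
\end{theorem}

In the next theorem the limit of the surface measures is arbitrary, and so is the normalization.

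\begin{theorem}\label{t:2}
Assume \eqref{eq:H} and \eqref{eq:K}. Suppose that $\sigma_\eps/m_\eps$ converges narrowly to a finite measure $\mu\ne0$ on $\partial\Omega$. The following statements are equivalent:
\begin{itemize}
\item[(i)] $\mu$ is admissible and $m_\eps\lambda_n^\eps\to\lambda_n(\mu)$ for every $n$;
\item[(ii)] $\mu$ is admissible and $S_\eps\to S_\mu$ compactly;
\item[(iii)] $\mu$ is admissible and $S_\eps\to S_\mu$ in norm;
\item[(iv)] $\Lambda=\infty$.
\end{itemize}
\end{theorem}

When the perimeters converge, $\Lambda$ is the exact level at which stability is lost.

\begin{theorem}\label{t:3}
Assume \eqref{eq:H}, $m_\eps=1$ and $P_\eps\to P$. Then, for every $n$,
\[
\min\{\lambda_n,\Lambda\}\le\liminf_{\eps\to0}\lambda_n^\eps\le\limsup_{\eps\to0}\lambda_n^\eps\le\lambda_n .
\]
If $\lambda_{n-1}\le\Lambda<\lambda_n$, then $\liminf_{\eps\to0}\lambda_n^\eps=\Lambda$. In particular, $\lambda_k^\eps\to\lambda_k$ for all $k\le n$ if and only if $\lambda_n\le\Lambda$.
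\end{theorem}

In the plane, capacity can be eliminated from the criterion. Let $d_\eps(z,x)$ be the infimum of the lengths of the curves from $z\in\Omega_\eps$ to $x\in\partial\Omega_\eps$ which lie in $\Omega_\eps$ except for their final point. If $I\subset\partial\Omega_\eps$ is a closed arc and $x,y\in I$, let $I_{xy}$ be the subarc with endpoints $x,y$. Define
\[
q_I(z)=\sup_{x,y\in I}\frac{\sigma_\eps(I_{xy})}{d_\eps(z,x)+d_\eps(z,y)},\qquad z\in\Omega_\eps .
\]
Thus $q_I(z)$ is the largest ratio between a subarc of $I$ and an inner chord through $z$ with the same endpoints.

\begin{theorem}\label{t:4}
Let $N=2$ and assume \eqref{eq:H}. Suppose that $\partial\Omega_\eps$ has no more connected components than $\partial\Omega$. Then statements {\rm(i)--(v)} of Theorem \ref{t:1} hold if and only if $P_\eps\to P$ and
\begin{equation}\label{eq:Car}
\lim_{\delta\to0}\ \limsup_{\eps\to0}\ \sup_{\substack{I\text{ arc}\\0<\sigma_\eps(I)\le\delta}}\ \frac1{\sigma_\eps(I)}\int_{\Omega_\eps}q_I(z)^2\,dz=0 .
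\end{equation}
\end{theorem}

We now turn to the setting of \cite{FL}, without its uniform Lipschitz bound:
\begin{equation}\label{eq:atlas}
\Omega,\Omega_\eps\in C^{0,1}(\mathcal A),\qquad\|g_{\eps,j}-g_j\|_{L^\infty(W_j)}\to0\quad\text{for all }j .
\end{equation}
This implies \eqref{eq:H} and \eqref{eq:K}. For $N=2$ it also implies the topological hypothesis of Theorem \ref{t:4}, because if two of the arcs $\partial\Omega\cap V_j$ meet, then so do the corresponding arcs of $\partial\Omega_\eps$ for small $\eps$.

Given a nonincreasing function $\phi:(0,\infty)\to[0,\infty)$, consider the condition that, for some $t_0$,
\begin{equation}\label{eq:tail}
|\{x'\in W_j:|\nabla g_{\eps,j}(x')|>t\}|\le\phi(t)\qquad\text{for all }t\ge t_0\text{ and all }\eps,j .
\end{equation}
The assumption made in \cite[Theorems 3.1 and 3.2]{FL} is \eqref{eq:tail} with $\phi=0$.

\begin{theorem}\label{t:5}
Let $m_\eps=1$. Assume \eqref{eq:atlas}, \eqref{eq:tail} and one of the following conditions:
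\begin{itemize}
\item[(a)] $\phi(t)=o(t^{-2(N-1)})$ as $t\to\infty$;
\item[(b)] the $g_{\eps,j}$ are bounded in $C^{0,\theta}$ for some $\theta\in[\frac12,1)$, and $\phi(t)=o(t^{-(N-1)/\theta})$.
\end{itemize}
Then $\Lambda=\infty$. Hence the spectrum is stable if and only if $P_\eps\to P$. More generally, $S_\eps\to S_\mu$ in norm whenever $\sigma_\eps\to\mu$ narrowly.

Both conditions are optimal. Let $\theta\in[\frac12,1)$ and $p=(N-1)/\theta$, and suppose that $\limsup_{t\to\infty}t^p\phi(t)>0$. Then there are domains satisfying \eqref{eq:atlas}, \eqref{eq:tail} and $P_\eps\to P$, with $g_{\eps,j}$ bounded in $C^{0,\theta}$ and convergent in $W^{1,q}$ for all $1\le q<p$, such that $\lambda_n^\eps\not\to\lambda_n$ for some $n$.
\end{theorem}

In particular, convergence $g_{\eps,j}\to g_j$ in $W^{1,q}$ guarantees stability exactly when $q\ge2(N-1)$. Indeed, for such $q$ it implies uniform convergence and $P_\eps\to P$. Along any sequence it also makes $|\nabla g_{\eps,j}|^{2(N-1)}$ uniformly integrable, which gives (a). For smaller $q$, use the last part of the theorem with $\theta=1/2$.

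Finally, for a class of steep oscillations we obtain the leading term in the degeneration $\lambda_n^\eps\to0$ found in \cite[Theorem 3.3]{FL}.

\begin{proposition}\label{p:6}
Assume \eqref{eq:atlas} and $\|\nabla g_{\eps,j}\|_{L^\infty}\le CP_\eps$. If $\sigma_\eps/P_\eps\to\mu$ narrowly, then $\mu$ is admissible and $P_\eps\lambda_n^\eps\to\lambda_n(\mu)\in(0,\infty)$ for all $n\ge1$.
\end{proposition}

\begin{remark}
Theorem \ref{t:1} contains the eigenvalue convergence of \cite[Theorem 4.1]{BGT}. Indeed, a concentrating sequence as in \eqref{eq:conc} satisfies $\|v_\eps^2\|_{W^{1,1}(\Omega_\eps)}\to0$ by \eqref{eq:Ma}, and this is incompatible with a uniform $BV$ trace bound. Such a bound is not necessary for stability. A cone of slope $1/\eps$ and radius $\eps^3$, erected on a flat part of $\partial\Omega$, satisfies (a) and $P_\eps\to P$, while its characteristic function shows that the $BV$ trace norms diverge.

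Under the hypotheses of \cite[Theorem 3.1]{FL}, the connecting system $E_\eps'$ used there defines the same convergence as ours. For $\varphi\in C_c^\infty(\R^N)$, the difference $E'_\eps(\varphi|_\Omega)-\varphi$ tends to zero uniformly, has bounded gradient, and vanishes outside a set of vanishing measure. By density, $\|E_\eps'u-E_\eps u\|_\eps\to0$ for all $u$.
\end{remark}

\section{Proof of Theorems \ref{t:1} and \ref{t:2}}\label{s:p12}

We begin with sufficiency.

\begin{lemma}\label{l:suff}
Under the assumptions of Theorem \ref{t:2}, statement {\rm(iv)} implies {\rm(iii)}.
\end{lemma}

\begin{proof}
{\bf Step 1.} We show that $\mu$ is admissible and that $\{E_\eps\}$ is a connecting system. Given $\eta>0$, choose $\delta$ with $\Lambda_\eps(\delta)\ge1/\eta$ for small $\eps$. By Chebyshev's inequality, every $v\in H^1(\Omega_\eps)$ then satisfies
\begin{equation}\label{eq:cut}
b_\eps\big((|v|-t)_+\big)\le\eta\,Q_\eps(v),\qquad t=\delta^{-1/2}\|v\|_{L^2(\Omega_\eps)} .
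\end{equation}
Since the masses of the $\mu_\eps$ are bounded,
\begin{equation}\label{eq:unif}
b_\eps(v)\le2\eta\,Q_\eps(v)+C_\eta\|v\|_{L^2(\Omega_\eps)}^2 .
\end{equation}
For $v\in C_c^\infty(\R^N)$ we can pass to the limit and obtain the same inequality for $\mu$ and $\Omega$. As $\eta$ is arbitrary, Rellich's theorem shows that $\mu$ is admissible. Approximating $Eu$ by smooth functions in $H^1(\R^N)$ and using \eqref{eq:unif}, we get $b_\eps(E_\eps u)\to b(u)$ for all $u\in H^1(\Omega)$. Also $Q_\eps(E_\eps u)\to Q(u)$ by \eqref{eq:H}.

{\bf Step 2.} We claim that $w_\eps\wto w$ implies $b_\eps(w_\eps-E_\eps w)\to0$. For each $t>0$ the sequence $(|w_\eps-E_\eps w|-t)_+$ is concentrating. Hence $\limsup b_\eps(w_\eps-E_\eps w)\le t^2\mu(\partial\Omega)$, and we let $t\to0$.

{\bf Step 3.} Take any sequence with $\|v_\eps\|_\eps=1$. By Lemma \ref{l:comp}, $v_\eps-c_\eps\wto w$ along a subsequence. By Step 2, $b_\eps(v_\eps-c_\eps)$ is bounded. Since $\mu\ne0$, the constants $c_\eps$ are bounded, so we may assume that $v_\eps\wto v$. Step 2 and Lemma \ref{l:comp}(i) give
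\[
b_\eps(v_\eps)\to b(v),\qquad(v_\eps,E_\eps u)_\eps\to(v,u)_0\quad\text{for all }u\in H^1(\Omega).
\]
Thus $E_\eps^*v_\eps\rightharpoonup v$, and admissibility gives $b(E_\eps^*v_\eps)\to b(v)$. Therefore
\[
\big((S_\eps-E_\eps S_\mu E_\eps^*)v_\eps,v_\eps\big)_\eps=b_\eps(v_\eps)-b(E_\eps^*v_\eps)\to0 .
\]
The operator on the left is self-adjoint and the sequence was arbitrary, so its norm tends to zero.
\end{proof}

Necessity rests on the equality case of the minimax principle.

\begin{lemma}\label{l:rig}
Let $B$ be a bounded nonnegative self-adjoint operator on a Hilbert space $X$. Let $(e_n)_{n\ge1}$ be orthonormal and let $\kappa_1\ge\kappa_2\ge\dots\to0$. Suppose that, for every $n$, $(Be_n,e_n)\ge\kappa_n$ and every $n$-dimensional subspace contains a unit vector $x$ with $(Bx,x)\le\kappa_n$. Then $B=\sum_n\kappa_n(\cdot,e_n)e_n$.
\end{lemma}

\begin{proof}
Let $X_n=\{e_1,\dots,e_{n-1}\}^\perp$. We prove by induction that $Be_j=\kappa_je_j$ for $j<n$ and that $B\le\kappa_n$ on $X_n$. For $n=1$ this is an assumption. Suppose it holds for $n$. Then $X_n$ is invariant, and $e_n$ maximizes the quadratic form on its unit sphere, so $Be_n=\kappa_ne_n$. If $x\in X_{n+1}$ is a unit vector, then $(Bx,x)\le\kappa_n$. Hence $(Bx,x)$ is the minimum of the form on the unit sphere of $\operatorname{span}\{e_1,\dots,e_n,x\}$, and so it is at most $\kappa_{n+1}$. This completes the induction. Since $\kappa_n\to0$, $B$ vanishes on $\bigcap_nX_n$.
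\end{proof}

The next lemma requires neither \eqref{eq:K} nor any bound on the masses of the $\mu_\eps$.

\begin{lemma}\label{l:var}
Let $\mu$ be admissible and let $m_\eps\lambda_n^\eps\to\lambda_n(\mu)$ for all $n$. Assume that $\liminf\Var_\eps(\varphi)\ge\Var(\varphi)$ for all $\varphi\in C_c^\infty(\R^N)$. Then $\Var_\eps(\varphi)\to\Var(\varphi)$ for all such $\varphi$, and $\Var_\eps(v_\eps)\to0$ for every concentrating sequence.
\end{lemma}

\begin{proof}
Let $v_\eps$ be concentrating with $Q_\eps(v_\eps)=1$. Such functions exist along any sequence $\eps\to0$. By homogeneity, it suffices to prove both conclusions along a subsequence of this one.

Let $Y=\{u\in H^1(\Omega):\langle u\rangle=0\}$, and let $X=Y\times\R$ with squared norm $Q(u)+t^2$. Set $L_\eps(u,t)=E_\eps u+tv_\eps$. Since
\[
|Q_\eps(E_\eps u,v_\eps)|\le\|\nabla Eu\|_{L^2(\{v_\eps\ne0\})}\to0,
\]
we have $Q_\eps(L_\eps x)\to\|x\|^2$ for all $x\in X$. By \eqref{eq:mm} with $n=1$, $\Var_\eps\le CQ_\eps$. The quadratic forms $\Var_\eps(L_\eps x)$ are therefore uniformly bounded on the separable space $X$. Along a subsequence they converge pointwise to $(Bx,x)$, with $B$ bounded, nonnegative and self-adjoint.

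Pointwise convergence of quadratic forms is uniform on finite-dimensional spheres. Thus \eqref{eq:mm} shows that every $n$-dimensional subspace of $X$ contains a unit vector with $(Bx,x)\le\kappa_n:=1/\lambda_n(\mu)$.

Let $\varphi\in C_c^\infty(\R^N)$ and $u=\varphi|_\Omega-\langle\varphi\rangle$. Then $Q_\eps(\varphi-E_\eps u)\to0$ by \eqref{eq:H}, hence $\Var_\eps(\varphi-E_\eps u)\to0$. It follows that
\[
(B(u,0),(u,0))=\lim\Var_\eps(\varphi)\ge b(u).
\]
By density, $(B(u,0),(u,0))\ge b(u)$ for all $u\in Y$. We may now apply Lemma \ref{l:rig} with $e_n=(u_n,0)$, where $u_n$, $n\ge1$, are $Q$-orthonormal eigenfunctions of the limit problem. We obtain
\[
(B(u,t),(u,t))=\sum_n\kappa_nQ(u,u_n)^2=b(u).
\]
The cases $t=0$ and $u=0$ give the two conclusions.
\end{proof}

{\bf End of the proof of Theorem \ref{t:2}.} We know that (iv)$\Rightarrow$(iii)$\Rightarrow$(ii)$\Rightarrow$(i). Assume (i) and let $v_\eps$ be concentrating. We must show that $b_\eps(v_\eps)\to0$, and we may suppose $v_\eps\ge0$. Lemma \ref{l:var} applies by narrow convergence and gives $\Var_\eps(v_\eps)\to0$. It remains to prove that $\langle v_\eps\rangle_\eps\to0$.

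Suppose that $\langle v_\eps\rangle_\eps\ge c>0$ along a subsequence, and put $w_\eps=\min\{v_\eps,c\}$. Then $|w_\eps-c|\le|v_\eps-\langle v_\eps\rangle_\eps|$, so $b_\eps(w_\eps-c)\to0$. As $\mu$ has no atoms, there is $\varphi\in C_c^\infty(\R^N)$ with $\Var(\varphi)>0$. The sequence $\varphi w_\eps$ is concentrating, and $\Var_\eps(\varphi w_\eps)\to c^2\Var(\varphi)>0$. This contradicts Lemma \ref{l:var}. \qed

\begin{lemma}\label{l:UI}
Let $m_\eps=1$ and $P_\eps\to P$. Each of the conditions $\Lambda=\infty$ and \eqref{eq:cap} is equivalent to
\begin{equation}\label{eq:UI}
\lim_{M\to\infty}\ \limsup_{\eps\to0}\ \sup_{\|v\|_\eps\le1}b_\eps\big((|v|-M)_+\big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda=\infty$ and let $\eta,\delta$ be as in \eqref{eq:cut}. If $v\ge1$ on $F$, then
\[
\sigma_\eps(F)^{1/2}\le\big(\delta^{-1/2}\sigma_\eps(F)^{1/2}+\eta^{1/2}\big)\|v\|_{H^1(\Omega_\eps)} .
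\]
So $\sigma_\eps(F)\le4\eta\capa_\eps(F)$ whenever $\sigma_\eps(F)\le\eta\delta$. This gives \eqref{eq:cap}.

Assume \eqref{eq:cap}. For $\|v\|_\eps\le1$, the set $F_k=\{x\in\partial\Omega_\eps:|v|\ge2^k\}$ satisfies $\sigma_\eps(F_k)\le4^{-k}$ and $\capa_\eps(F_k)\le4^{1-k}\|v^{[k]}\|_{H^1}^2$. Given $\eta$, there is $K$ such that $\sigma_\eps(F_k)\le\eta\capa_\eps(F_k)$ for $k\ge K$ and small $\eps$, uniformly in $v$. By \eqref{eq:dy} and \eqref{eq:Ma},
\[
b_\eps\big((|v|-2^K)_+\big)\le\sum_{k\ge K}4^{k+1}\sigma_\eps(F_k)\le16\eta\|v\|^2_{H^1(\Omega_\eps)}\le C\eta .
\]
This gives \eqref{eq:UI}.

Finally, assume \eqref{eq:UI} and let $v_\eps$ be concentrating with $\|v_\eps\|_\eps\le1$. Lemma \ref{l:trace}, applied to $(T_Mv_\eps)^2\wto0$, gives $b_\eps(T_Mv_\eps)\to0$ for every $M$. Hence $b_\eps(v_\eps)\to0$. This excludes \eqref{eq:conc}, so $\Lambda=\infty$.
\end{proof}

{\bf End of the proof of Theorem \ref{t:1}.} We have (iii)$\Rightarrow$(ii)$\Rightarrow$(i). If $P_\eps\to P$, all five statements are equivalent by Lemma \ref{l:trace}, Theorem \ref{t:2} and Lemma \ref{l:UI}. It remains to prove that (i) implies $P_\eps\to P$.

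Let $\varphi\in C_c^\infty(\R^N)$, and consider a sequence along which the bounded numbers $c_\eps=\langle\varphi\rangle_\eps$ converge to some $c$. With $\xi$ as in \eqref{eq:xi},
\[
\Var_\eps(\varphi)\ge\int_{\Omega_\eps}\operatorname{div}\big((\varphi-c_\eps)^2\xi\big)\,dx\longrightarrow\int(\varphi-c)^2\,\xi\cdot\nu\,d\sigma .
\]
Letting $\eta\to0$, we find along this sequence
\[
\liminf\Var_\eps(\varphi)\ge\Var(\varphi)+P\,(c-\langle\varphi\rangle)^2 .
\]
Hence Lemma \ref{l:var} applies with $\mu=\sigma$. It gives $\Var_\eps(\varphi)\to\Var(\varphi)$, and the last inequality then forces $\langle\varphi\rangle_\eps\to\langle\varphi\rangle$. The same holds for $\varphi^2$. Choosing $\varphi$ nonconstant on $\partial\Omega$, we conclude that
\[
P_\eps=\frac{\Var_\eps(\varphi)}{\langle\varphi^2\rangle_\eps-\langle\varphi\rangle_\eps^2}\longrightarrow\frac{\Var(\varphi)}{\langle\varphi^2\rangle-\langle\varphi\rangle^2}=P .
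\]
The proof is complete. \qed

\section{Proof of Theorem \ref{t:3}}\label{s:p3}

We first show that boundary mass lost in the limit costs energy at rate at least $\Lambda$.

\begin{lemma}\label{l:split}
Under the assumptions of Theorem \ref{t:3}, let $v_\eps\wto v$ and $b_\eps(v_\eps)=1$. Then $b(v)\le1$ and, for $0\le\Lambda'<\Lambda$,
\[
\liminf Q_\eps(v_\eps)\ge Q(v)+\Lambda'(1-b(v)).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{l:trace}, $b_\eps(T_Mv_\eps)\to\beta_M:=b(T_Mv)$. Since $\beta_M\uparrow b(v)$, we get $b(v)\le1$. Put $r_\eps=(|v_\eps|-M)_+$. By \eqref{eq:Ma}, $|\{r_\eps\ne0\}|\le CM^{-2}$. So for large $M$ and small $\eps$,
\[
Q_\eps(v_\eps)=Q_\eps(T_Mv_\eps)+Q_\eps(r_\eps)\ge Q_\eps(T_Mv_\eps)+\Lambda'b_\eps(r_\eps).
\]
Moreover $b_\eps(r_\eps)=1-b_\eps(T_Mv_\eps)-2M\int r_\eps\,d\sigma_\eps$, and
\[
\Big(M\int r_\eps\,d\sigma_\eps\Big)^2\le M^2\sigma_\eps(\{|v_\eps|>M\})\le\tfrac43\big(b_\eps(T_Mv_\eps)-b_\eps(T_{M/2}v_\eps)\big).
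\]
Using Lemma \ref{l:comp}(i), we obtain
\[
\liminf Q_\eps(v_\eps)\ge Q(T_Mv)+\Lambda'\big(1-\beta_M-3(\beta_M-\beta_{M/2})^{1/2}\big).
\]
Now let $M\to\infty$.
\end{proof}

{\bf End of the proof of Theorem \ref{t:3}.} On $C_c^\infty(\R^N)$ the forms $Q_\eps,b_\eps$ converge to $Q,b$. Use in the minimax principle smooth functions $\varphi_0,\dots,\varphi_n$ which approximate in $H^1(\Omega)$ the eigenfunctions $u_0,\dots,u_n$ of \eqref{eq:St}. This gives $\limsup\lambda_n^\eps\le\lambda_n$.

For the lower bound we may assume $\Lambda>0$. Take a sequence realizing the lower limit, and let $u_0^\eps,\dots,u_n^\eps$ be $b_\eps$-orthonormal eigenfunctions. Their medians are bounded by \eqref{eq:Ma}, so by Lemma \ref{l:comp} we may assume $u_k^\eps\wto w_k$. Choose a unit vector $(c_0,\dots,c_n)$ such that $v=\sum c_kw_k$ is $b$-orthogonal to $u_0,\dots,u_{n-1}$. Then $Q(v)\ge\lambda_nb(v)$. Lemma \ref{l:split}, applied to $\sum c_ku_k^\eps$, yields
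\[
\liminf\lambda_n^\eps\ge\lambda_nb(v)+\Lambda'(1-b(v))\ge\min\{\lambda_n,\Lambda'\},
\]
and we let $\Lambda'\uparrow\Lambda$.

Finally, let $\lambda_{n-1}\le\Lambda<\lambda_n$ and take $v_\eps$ as in \eqref{eq:conc}. We have $\int|v_\eps|\,d\sigma_\eps\le\int|T_Mv_\eps|\,d\sigma_\eps+1/M$, so $\int|v_\eps|\,d\sigma_\eps\to0$ by Lemma \ref{l:trace}. Hence $b_\eps(v_\eps,\varphi_k)\to0$, and clearly $Q_\eps(v_\eps,\varphi_k)\to0$. The trial spaces $\operatorname{span}\{\varphi_0,\dots,\varphi_{n-1},v_\eps\}$ give $\liminf\lambda_n^\eps\le\max\{\lambda_{n-1},\Lambda\}=\Lambda$. \qed

\section{Proof of Theorem \ref{t:4}}\label{s:p4}

By Theorem \ref{t:1} we may assume $P_\eps\to P$, and we have to show that $\Lambda=\infty$ is equivalent to \eqref{eq:Car}.

Let $I$ be an arc of length $s\le1/2$ and let $x_0\in I$. Then $q_I(z)$ is the supremum of $\sigma_\eps(I_{xy})/\ell$ over the curves of length $\ell$ which join distinct points $x,y\in I$ through $z$ and lie in $\Omega_\eps$ except for their endpoints. Curves with $\ell<s$ lie in $B(x_0,2s)$. If $\ell\ge s$, then $s+|z-x_0|\le3\ell$. So these longer curves contribute to $q_I$ at most
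\begin{equation}\label{eq:long}
\omega(z)=\frac{3s}{s+|z-x_0|},\qquad\text{and}\qquad\frac1s\int_{\Omega_\eps}\omega^2\,dz\le Cs\log\frac1s .
\end{equation}
We first treat simply connected $\Omega_\eps$, which are Jordan domains.

\begin{lemma}\label{l:nec}
If the $\Omega_\eps$ are simply connected and $\Lambda=\infty$, then \eqref{eq:Car} holds.
\end{lemma}

\begin{proof}
Fix $\eta>0$. Let $Z$ be the space of functions in $H^1(\Omega_\eps)$ vanishing outside $B(x_0,5s)$. For small $s$ and $\eps$ we have $b_\eps\le\eta Q_\eps$ on $Z$. Hence there is $U\in Z$ with
\[
Q_\eps(U,v)=\int_Iv\,d\sigma_\eps\qquad\text{for all }v\in Z .
\]
Taking $v=U$ gives $Q_\eps(U)\le\eta s$. Let $h$ be the zero extension of $|\nabla U|$, and $\mathcal Mh$ its Hardy--Littlewood maximal function.

Consider a curve from $x$ through $z$ to $y$ of length $\ell<s$. It lies in $B(z,\ell)$ and contains a crosscut $\gamma$ from $x$ to $y$. Let $G$ be the component of $\Omega_\eps\setminus\gamma$ bounded by $\gamma\cup I_{xy}$. It lies in the convex hull of its boundary, hence in $B(x_0,2s)$. Define
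\[
v=1\ \text{ in }G,\qquad v(\zeta)=\min\{1,(2-|\zeta-z|/\ell)_+\}\ \text{ for }\zeta\in\Omega_\eps\setminus G .
\]
Since $v=1$ near $\gamma$, we have $v\in Z$. Also $v\ge0$, and its trace equals $1$ on $I_{xy}$. Therefore
\[
\sigma_\eps(I_{xy})\le Q_\eps(U,v)\le\frac1\ell\int_{B(z,2\ell)}h\,d\zeta\le4\pi\ell\,\mathcal Mh(z).
\]
Thus $q_I\le4\pi\mathcal Mh+\omega$. The maximal theorem and \eqref{eq:long} give $s^{-1}\int_{\Omega_\eps}q_I^2\le C\eta+Cs\log(1/s)$.
\end{proof}

For the converse we use the Koebe distortion theorem and the following fact \cite[Corollary 4.18]{Po}. Let $f$ be a conformal map of the unit disc $\D$ into $\mathbb C$, and let an arc of $\partial\D$ have harmonic measure at least $\alpha>0$ at $w\in\D$. Then $w$ is joined to that arc by a hyperbolic ray whose image has length at most $C(\alpha)(1-|w|)|f'(w)|$.

\begin{lemma}\label{l:suf}
If the $\Omega_\eps$ are simply connected, $P_\eps\to P$ and \eqref{eq:Car} holds, then $\Lambda=\infty$.
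\end{lemma}

\begin{proof}
We verify \eqref{eq:UI}. Let $f=f_\eps:\overline\D\to\overline{\Omega_\eps}$ be a homeomorphism, conformal in $\D$, such that the images of the cube roots of unity divide $\partial\Omega_\eps$ into three arcs of equal length. Let $\tau=\tau_\eps$ be the pull-back of $\sigma_\eps$ to $\partial\D$.

{\bf Step 1.} We show that for each $\delta>0$ there is $r>0$ such that, for small $\eps$, every arc $A\subset\partial\D$ of length at most $r$ has $\tau(A)\le\delta$.

Otherwise, along a sequence $\eps\to0$, there are arcs with lengths $r_\eps\to0$, midpoints $\zeta_\eps$ and $\tau$-measure greater than $\delta$. Let $\ell(t)$ be the length of $f(\D\cap\partial B(\zeta_\eps,t))$. By Cauchy--Schwarz,
\[
\int_{r_\eps}^{\sqrt{r_\eps}}\ell(t)^2\,\frac{dt}t\le\pi|\Omega_\eps| .
\]
Hence $\ell(t_\eps)\to0$ for some $t_\eps\in(r_\eps,\sqrt{r_\eps})$. By the normalization of $f$, the arc $\partial\D\cap B(\zeta_\eps,t_\eps)$ has $\tau$-measure in $(\delta,2P_\eps/3]$. The corresponding crosscut therefore divides $\Omega_\eps$ into two domains, each of perimeter at most $P-\min\{\delta,P/3\}+o(1)$. By \eqref{eq:K}, their perimeters in compact subsets of $\Omega$ tend to zero. Since $\Omega$ is connected, $BV$ compactness shows that one of the two converges in measure to $\Omega$ along a subsequence. This contradicts the lower semicontinuity of the perimeter.

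{\bf Step 2.} We transfer \eqref{eq:Car} to the disc. Fix $\eta\in(0,1)$. Choose $\delta<P/2$ such that, for small $\eps$, $\int q_I^2\le\eta\sigma_\eps(I)$ whenever $\sigma_\eps(I)\le\delta$. Consider the half-open dyadic arcs of $\partial\D$, those of generation $k$ having length $2\pi2^{-k}$. By Step 1 there is $k_0\ge3$, independent of small $\eps$, such that any three consecutive arcs of generation $k\ge k_0$ have total $\tau$-measure at most $\delta/3$. Below, $A$ runs over the dyadic arcs of generation at least $k_0$, and the constants $C,c$ are absolute.

For $A$ of generation $k$ let
\[
R_A=\{t\zeta:\zeta\in A,\ 2^{-k-1}<1-t\le2^{-k}\}.
\]
These boxes are disjoint. Let $w_A$ be the centre of $R_A$ and $\rho_A=2^{-k}|f'(w_A)|$. By Koebe's theorem, $|f(R_A)|\ge c\rho_A^2$, and each point of $f(R_A)$ is joined to $f(w_A)$ in $\Omega_\eps$ by a curve of length at most $C\rho_A$.

Apply the fact recalled above at $w_A$ to the middle thirds of the two neighbours of $A$. We obtain an open arc $J_A\supset A$ with $\tau(J_A)\le\delta/3$, such that the endpoints $x,y$ of $f(J_A)$ satisfy $d_\eps(z,x)+d_\eps(z,y)\le C\rho_A$ for all $z\in f(R_A)$. Consequently
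\[
\tau(J_A)^2\le C\int_{f(R_A)}q_I^2\,dz\qquad\text{for every closed arc }I\supset f(J_A).
\]
Summing, we get
\begin{equation}\label{eq:pack}
\sum_{A:\,J_A\subset O}\tau(J_A)^2\le C\eta\,\tau(O)
\end{equation}
for every open arc $O$ with $\tau(O)\le\delta$. A longer arc, or the whole circle, can be divided into pieces of $\tau$-measure between $\delta/6$ and $\delta/3$. Any $J_A$ meeting a piece lies in that piece enlarged by $\tau$-measure $\delta/3$ on both sides. So \eqref{eq:pack} holds in these cases too. Summing over components, it holds for every open set $O\subset\partial\D$.

{\bf Step 3.} We use the standard proof of Carleson's embedding theorem. Let $0\le h\in L^2(\tau)$, let $h_A$ be its $\tau$-mean on $J_A$, and let $h^*$ be its maximal function over open arcs with respect to $\tau$. In the arc length parametrization of $\partial\Omega_\eps$, this is the usual maximal function on a circle. If $h_A>t$, then $J_A$ lies in the open set $\{h^*>t\}$. By \eqref{eq:pack},
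\begin{equation}\label{eq:emb}
\begin{split}
\sum_A\Big(\int_{J_A}h\,d\tau\Big)^2&=\int_0^\infty2t\sum_{A:\,h_A>t}\tau(J_A)^2\,dt\\
&\le C\eta\|h^*\|_{L^2(\tau)}^2\le C\eta\|h\|^2_{L^2(\tau)} .
\end{split}
\end{equation}

{\bf Step 4.} Let $v\in C^\infty(\overline{\Omega_\eps})$ with $\|v\|_\eps\le1$, and let $u=v\circ f$. Then $u$ is continuous on $\overline\D$ and $\int_\D|\nabla u|^2\le1$. Let $u_A$ be the mean of $u$ on $R_A$. If $A$ has generation greater than $k_0$ and parent $A'$, Poincar\'e's inequality gives
\[
e_A:=|u_A-u_{A'}|\le C\|\nabla u\|_{L^2(R_A\cup R_{A'})} .
\]
Put $e_A=0$ in generation $k_0$. Then $\sum_Ae_A^2\le C$. Let $\bar u$ be the function on $\partial\D$ which equals $u_A$ on each arc $A$ of generation $k_0$. Telescoping gives $|u-\bar u|\le\sum_Ae_A\chi_{J_A}$ on $\partial\D$. By duality and \eqref{eq:emb},
\[
\|u-\bar u\|^2_{L^2(\tau)}\le C\eta .
\]
In particular $\|\bar u\|_{L^2(\tau)}\le C$, while $\tau(\partial\D)\ge P/2$. By Poincar\'e's inequality in $\D$, the oscillation of $\bar u$ is bounded in terms of $k_0$. Hence $|\bar u|\le M$, with $M$ independent of $v$ and $\eps$, and so $b_\eps((|v|-M)_+)\le C\eta$. By density \eqref{eq:UI} follows, and Lemma \ref{l:UI} gives $\Lambda=\infty$.
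\end{proof}

{\bf End of the proof of Theorem \ref{t:4}.} We reduce the general case to the simply connected one. Let $\Gamma_1,\dots,\Gamma_m$ be the boundary curves of $\Omega$, and let $\kappa>0$ be small. By Lemma \ref{l:trace}, for small $\eps$ the set $\partial\Omega_\eps$ meets the $\kappa$-neighbourhood of each $\Gamma_i$, and it has length less than $\kappa$ outside these neighbourhoods. A component which meets the $\kappa$-neighbourhood of $\Gamma_i$ thus stays in its $2\kappa$-neighbourhood. By the topological hypothesis, $\partial\Omega_\eps$ consists of exactly $m$ curves $\Gamma_{\eps,i}$, one near each $\Gamma_i$. By \eqref{eq:H}, $\Omega_\eps$ eventually coincides with $\Omega$ outside any given neighbourhood of $\partial\Omega$.

Let $\iota_i$ be the identity if $\Gamma_i$ is the outer curve, and otherwise an inversion centred in the hole bounded by $\Gamma_i$. Let $D_i$ and $D_{\eps,i}$ be the Lipschitz Jordan domains enclosed by $\iota_i(\Gamma_i)$ and $\iota_i(\Gamma_{\eps,i})$. On a fixed neighbourhood $O_i$ of $\Gamma_i$, the map $\iota_i$ is smooth and bi-Lipschitz, and it maps $\Omega_\eps\cap O_i$ onto $D_{\eps,i}\cap\iota_i(O_i)$. Hence $D_{\eps,i}\to D_i$ in measure, and the perimeters converge because $\sigma_\eps\to\sigma$ narrowly. So Lemmas \ref{l:nec} and \ref{l:suf} apply to each family $D_{\eps,i}$.

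By \eqref{eq:long}, only curves close to $I$ matter in \eqref{eq:Car}. Thus \eqref{eq:Car} holds for $\Omega_\eps$ if and only if it holds for all the families $D_{\eps,i}$. The same is true of the condition $\Lambda=\infty$. Indeed, multiply a concentrating sequence satisfying \eqref{eq:conc} by a fixed cut-off function which equals $1$ near one boundary curve. By \eqref{eq:Ma} it remains concentrating, and it can then be transported by $\iota_i$ or $\iota_i^{-1}$. For at least one of the curves its boundary norm does not tend to zero. This completes the proof. \qed

\section{Proof of Theorem \ref{t:5} and Proposition \ref{p:6}}\label{s:p5}

We put $d=N-1$ and work in the coordinates of one boundary cuboid, omitting the index $j$.

\begin{lemma}\label{l:vert}
Assume \eqref{eq:atlas}. If $v_\eps$ is concentrating, then $\|v_\eps\|_{L^2(\Omega_\eps\cap V)}\to0$ and $v_\eps(\cdot,g_\eps(\cdot))\to0$ in $L^2(W)$.
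\end{lemma}

\begin{proof}
Fix $\kappa\in(0,\rho/2)$. For small $\eps$, the domain $D=\{x\in V:x_N<g(x')-\kappa\}$ lies in $\Omega_\eps$, and $v_\eps$ vanishes on at least half of it. By Poincar\'e's inequality, $v_\eps$ is bounded in $H^1(D)$, and it tends to zero in measure. By compactness, it tends to zero in $L^2(D)$ and in $L^2(\partial D)$. For almost every $x'$ and for $g(x')-\kappa\le x_N\le g_\eps(x')$,
\[
v_\eps(x',x_N)^2\le2v_\eps(x',g(x')-\kappa)^2+4\kappa\int_{g(x')-\kappa}^{g_\eps(x')}|\nabla v_\eps(x',t)|^2\,dt .
\]
Integrate this inequality, let $\eps\to0$, and then let $\kappa\to0$.
\end{proof}

{\bf Proof of Proposition \ref{p:6}.} Take $m_\eps=P_\eps$. The densities $(1+|\nabla g_{\eps,j}|^2)^{1/2}/P_\eps$ are uniformly bounded. By Lemma \ref{l:vert}, $b_\eps(v_\eps)\to0$ for all concentrating sequences. Hence $\Lambda=\infty$ and Theorem \ref{t:2} applies. \qed

\medskip
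The constant in the next estimate does not depend on the Lipschitz constant of the graph.

\begin{lemma}\label{l:horn}
Let $\theta\in[\frac12,1)$, $p=d/\theta$ and $L\ge1$. Let $g:\R^d\to\R$ be Lipschitz with $|g(x')-g(y')|\le L|x'-y'|^\theta$, and let $G=\{x_N<g(x')\}$. For $w\in H^1(G)$, put $F_k=\{x':|w(x',g(x'))|\ge2^k\}$. Then
\[
\sum_{k\in\mathbb Z}4^k|F_k|^{1-1/p}\le C(N,\theta,L)\,\|w\|_{H^1(G)}^2 .
\]
\end{lemma}

\begin{proof}
We claim that, for every set $F\subset\R^d$ of finite measure,
\begin{equation}\label{eq:horn}
\int_F|w(x',g(x'))|\,dx'\le C|F|^{\frac12+\frac1{2p}}\|w\|_{H^1(G)} .
\end{equation}
Applied to $w^{[k]}$ and $F_k$, this gives $4^k|F_k|^{1-1/p}\le C\|w^{[k]}\|^2_{H^1}$, and the lemma follows from \eqref{eq:dy}.

To prove the claim we may assume that $w$ is smooth up to the boundary. Let $r(t)=(t/2L)^{1/\theta}$ for $0<t<1$, so that $0\le r'\le1$. For $|y'|<1$, the curve $t\mapsto(x'+r(t)y',g(x')-t)$ lies in $G$. Differentiating $(1-t)w$ along it, we find
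\[
|w(x',g(x'))|\le2\int_0^1(|w|+|\nabla w|)(x'+r(t)y',g(x')-t)\,dt .
\]
Average over $y'$ and integrate over $F$. The left-hand side of \eqref{eq:horn} is then at most $C\int_G(|w|+|\nabla w|)K\,dz$, where
\[
K(z)=\int_Fr(t)^{-d}\chi_{\{0<t<1,\ |z'-x'|<r(t)\}}\,dx',\qquad t=g(x')-z_N .
\]
Let $h=g(z')-z_N$. Where the integrand is nonzero, $|h-t|\le Lr(t)^\theta=t/2$, so $2h/3\le t\le2h$. Therefore
\[
K(z',g(z')-h)\le Ch^{-p}\,|F\cap B(z',Ch^{1/\theta})| .
\]
For fixed $h$, this is bounded by $C\min\{1,|F|h^{-p}\}$, and its integral in $z'$ is at most $C|F|$. Since $p>1$,
\[
\int_GK^2\,dz\le C|F|\int_0^\infty\min\{1,|F|h^{-p}\}\,dh\le C|F|^{1+1/p}.
\]
Now \eqref{eq:horn} follows from Cauchy--Schwarz.
\end{proof}

{\bf Proof of the sufficiency in Theorem \ref{t:5}.} In case (a) put $\theta=1/2$. In both cases $\phi(t)=o(t^{-p})$ with $p=d/\theta>1$. Given $\eta>0$, choose $t_\eta\ge t_0$ such that $\phi(t)\le(\eta/t)^p$ for $t\ge t_\eta$. For every measurable $F\subset W$,
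\begin{equation}\label{eq:area}
\begin{split}
\int_F\sqrt{1+|\nabla g_\eps|^2}\,dx'&\le(1+t_\eta)|F|+\int_0^\infty\min\{|F|,(\eta/t)^p\}\,dt\\
&=(1+t_\eta)|F|+\frac{p}{p-1}\,\eta\,|F|^{1-1/p}.
\end{split}
\end{equation}
In case (a) this gives $\int_{W\cap B_r}|\nabla g_\eps|\le Cr^{d-1/2}$ for all balls $B_r$. By Morrey's Dirichlet growth theorem, the $g_\eps$ are bounded in $C^{0,1/2}(\overline W)$. Thus (a) is a special case of (b).

Assume (b). Extend $g_\eps$ to $\R^d$ by composing it with the nearest point projection onto $\overline W$. This preserves its H\"older and Lipschitz constants. Let $v_\eps$ be concentrating, and let $\psi\in C_c^\infty(V)$ equal $1$ on the closure of $(V)_\rho$. Extend $w_\eps=\psi v_\eps$ by zero to the whole subgraph of $g_\eps$. By Lemma \ref{l:vert}, $w_\eps$ is bounded in $H^1$, and $f_\eps=w_\eps(\cdot,g_\eps(\cdot))$ tends to zero in $L^2$. With $F_k=\{|f_\eps|\ge2^k\}$, estimate \eqref{eq:area} and Lemma \ref{l:horn} give
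\[
\int\psi^2v_\eps^2\,d\sigma_\eps\le\sum_k4^{k+1}\int_{F_k}\sqrt{1+|\nabla g_\eps|^2}\,dx'\le C(1+t_\eta)\|f_\eps\|^2_{L^2}+C\eta .
\]
Let $\eps\to0$ and then $\eta\to0$. The closures of the sets $(V_j)_\rho$, for the boundary cuboids $V_j$, cover $\partial\Omega_\eps$. Hence $b_\eps(v_\eps)\to0$ and $\Lambda=\infty$. The remaining assertions follow from Theorems \ref{t:1} and \ref{t:2}. \qed

\medskip
{\bf Proof of the optimality in Theorem \ref{t:5}.} Choose $\Omega$ and $\mathcal A$ so that, near the origin, $\Omega$ is the half-space $\{x_N<0\}$ and is covered by a single cuboid, with $g=0$ there. By assumption there are $c\in(0,1]$ and a sequence $t\to\infty$ such that
\[
|B_r|\le\phi(t),\qquad r=ct^{-1/\theta},
\]
where $B_r\subset\R^d$ is centred at the origin. Let $\eps=1/t$ and $h=c/(4t)$. Choose $\ell>0$ so small that $t\ell\le h$ and $t\ell^{1-\theta}\le1$. We modify $g$ only in $B_r$, where we put
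\[
g_\eps(x')=\min\big\{4h(1-|x'|/r)_+,\ \ h+t\operatorname{dist}(x_1,\ell\mathbb Z)\big\}.
\]
This is a truncated cone with a corrugated top.

The two functions in the minimum have $\theta$-H\"older seminorms at most $4hr^{-\theta}\le1$ and $t\ell^{1-\theta}\le1$. Their slopes are at most $t$, because $4h/r=t^{1/\theta-1}\le t$. Since $\phi$ is nonincreasing, \eqref{eq:tail} holds with any $t_0$ larger than the Lipschitz constants of the $g_j$. In $B_r$ we have $0\le g_\eps\le2h$ and $\int_{B_r}|\nabla g_\eps|^q\le Ct^{q-p}$. This gives \eqref{eq:atlas}, convergence in $W^{1,q}$ for $q<p$, and $P_\eps\to P$.

In $B_{r/2}$ the minimum equals the second function, so $g_\eps\ge h$ and $|\nabla g_\eps|=t$ almost everywhere there. Let $v_\eps=\min\{x_N/h,1\}$ in $\Omega_\eps\setminus\Omega$ and $v_\eps=0$ in $\Omega$. Then $|\{v_\eps\ne0\}|\to0$ and
\[
\frac{Q_\eps(v_\eps)}{b_\eps(v_\eps)}\le\frac{|B_r|/h}{t\,|B_{r/2}|}=\frac{2^{N+1}}c .
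\]
Hence $\Lambda<\infty$. By Theorem \ref{t:3}, $\lambda_n^\eps\not\to\lambda_n$ for the first index $n$ with $\lambda_n>\Lambda$. \qed

\begin{thebibliography}{99}

\bibitem{ARS} N. Arcozzi, R. Rochberg, E. Sawyer, Carleson measures for analytic Besov spaces, Rev. Mat. Iberoamericana 18 (2002), 443--510.

\bibitem{BIN} O. V. Besov, V. P. Il'in, S. M. Nikol'skii, Integral Representations of Functions and Imbedding Theorems, Vol. I, Winston, Washington, 1978.

\bibitem{Bo} B. Bogosel, The Steklov spectrum on moving domains, Appl. Math. Optim. 75 (2017), 1--25.

\bibitem{BGT0} D. Bucur, A. Giacomini, P. Trebeschi, The Robin--Laplacian problem on varying domains, Calc. Var. Partial Differential Equations 55 (2016), Art. 133.

\bibitem{BGT} D. Bucur, A. Giacomini, P. Trebeschi, $L^\infty$ bounds of Steklov eigenfunctions and spectrum stability under domain variation, J. Differential Equations 269 (2020), 11461--11491.

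\bibitem{BN} D. Bucur, M. Nahon, Stability and instability issues of the Weinstock inequality, Trans. Amer. Math. Soc. 374 (2021), 2201--2223.

\bibitem{FL} A. Ferrero, P. D. Lamberti, Spectral stability of the Steklov problem, arXiv:2103.04991.

\bibitem{GKL} A. Girouard, M. Karpukhin, J. Lagac\'e, Continuity of eigenvalues and shape optimisation for Laplace and Steklov problems, Geom. Funct. Anal. 31 (2021), 513--561.

\bibitem{HS} B. Hua, Y. Shen, Cheeger type inequalities associated with isocapacitary constants on Riemannian manifolds with boundary, arXiv:2412.21008.

\bibitem{KL} M. Karpukhin, J. Lagac\'e, Flexibility of Steklov eigenvalues via boundary homogenisation, arXiv:2207.02816.

\bibitem{KS} R. Kerman, E. Sawyer, The trace inequality and eigenvalue estimates for Schr\"odinger operators, Ann. Inst. Fourier 36 (1986), 207--228.

\bibitem{Li} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The limit case, Part 1, Rev. Mat. Iberoamericana 1 (1985), 145--201.

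\bibitem{Ma} V. Maz'ya, Sobolev Spaces with Applications to Elliptic Partial Differential Equations, 2nd ed., Springer, Heidelberg, 2011.

\bibitem{NT} S. A. Nazarov, J. Taskinen, On the spectrum of the Steklov problem in a domain with a peak, Vestnik St. Petersburg Univ. Math. 41 (2008), 45--52.

\bibitem{Pe} A. Persson, Bounds for the discrete part of the spectrum of a semi-bounded Schr\"odinger operator, Math. Scand. 8 (1960), 143--153.

\bibitem{Po} Ch. Pommerenke, Boundary Behaviour of Conformal Maps, Springer, Berlin, 1992.

\bibitem{Va} G. M. Vainikko, Regular convergence of operators and approximate solution of equations, J. Soviet Math. 15 (1981), 675--705.

\end{thebibliography}

\end{document}
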